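\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\law}{\mathcal L}
\newcommand{\mE}{\mathcal E_\alpha}
\newcommand{\mN}{\mathcal N_\alpha}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\wt}{\widetilde}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Classes related to the Goldie--Steutel--Bondesson class]
{Short proofs of the stochastic integral representations of classes
related to the Goldie--Steutel--Bondesson class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aoyama, Lindner and Maejima showed that the laws of the integrals
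$\int_0^1(\log t^{-1})^{1/\al}dX_t$, with $X$ a L\'evy process on $\rd$, are the
infinitely divisible laws whose radial L\'evy densities are
$r^{\al-1}g(r^\al)$ with $g$ completely monotone. We give a short proof in which
the integrand is treated as a Weibull random variable and one pointwise
inequality replaces the integrability computations. Exchanging the roles of the
integrand and the jumps then yields their representations by a fixed compound
Poisson process, one of them in a sharper form. Their composition theorem follows
from one application of Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

We write $\law(X)$ for the law of $X$ and $I(\rd)$ for the set of infinitely
divisible laws on $\rd$. A law $\mu\in I(\rd)$ with generating triplet
$(A,\nu,\gamma)$ has the cumulant function
\[
C_\mu(z)=-\tfrac12\langle z,Az\rangle+i\langle\gamma,z\rangle
+\int k(z,x)\,\nu(dx),\qquad
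k(z,x)=e^{i\langle z,x\rangle}-1-\frac{i\langle z,x\rangle}{1+|x|^2}.
\]
Here $\nu$ is a L\'evy measure, that is, a measure on $\rd\setminus\{0\}$ that
integrates $w(x)=1\wedge|x|^2$. We have $|k(z,x)|\le 3(1+|z|^2)w(x)$, and hence
$C_\mu(z)=O(1+|z|^2)$. By $X^{(\mu)}$ we mean a L\'evy process with law $\mu$ at
time $1$.

Every nonzero L\'evy measure has a polar decomposition $(\lambda,\nu_\xi)$:
\begin{equation}\label{polar}
\nu(B)=\int_S\lambda(d\xi)\int_0^\infty 1_B(r\xi)\,\nu_\xi(dr).
\end{equation}
In this formula $\lambda$ is a measure on the unit sphere $S$, and the $\nu_\xi$
are nonzero measures on $(0,\infty)$ that depend measurably on $\xi$. They are
unique up to positive factors $c(\xi)$, and $\lambda$-almost all of them are
L\'evy measures; see \cite[Lemma 2.1]{BNMS}. Fix $\al>0$.

\begin{defn}
The class $E_\al(\rd)$ consists of those $\mu\in I(\rd)$ for which either
$\nu=0$, or
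\[
\nu_\xi(dr)=r^{\al-1}g_\xi(r^\al)\,dr,
\]
with $g_\xi(s)$ measurable in $\xi$ and, for $\lambda$-a.e.\ $\xi$, completely
monotone in $s>0$.
\end{defn}

The definition in \cite{ALM} also asks that these $\nu_\xi$ be L\'evy measures,
which holds automatically.

\begin{defn}
$\mE(\mu)=\law\bigl(\int_0^1(\log t^{-1})^{1/\al}\,dX_t^{(\mu)}\bigr)$.
\end{defn}

The main theorem of Aoyama, Lindner and Maejima \cite[Theorem 3.3]{ALM} is the
equality $E_\al(\rd)=\mE(I(\rd))$. For $\al=1$ it describes the
Goldie--Steutel--Bondesson class and is due to Barndorff-Nielsen, Maejima and
Sato \cite{BNMS}. Related families are treated in \cite{R,MN,G}.

The proof in \cite{ALM} applies Bernstein's theorem on each ray, and so does
ours. In \cite{ALM} one must then determine which Bernstein measures give L\'evy
measures, and check that the preimage built from them is again a L\'evy measure.
These conditions have to be revisited for the compound Poisson representations.
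We never need them: we construct the preimage as an arbitrary measure, and
Lemma~\ref{levy} shows that it cannot fail to be a L\'evy measure. We also need
no formula for the location parameter, and no Laplace inversion.

Apart from the facts above and standard measure theory, the proof of the main
theorem uses two general results.

\smallskip\noindent
(B) (Bernstein's theorem \cite[XIII.4]{F}.) A finite function on $(0,\infty)$ is
completely monotone if and only if it is the Laplace transform of a measure on
$[0,\infty)$.

\smallskip\noindent
(S) (\cite[Proposition 2.5, Remark 2.8, Theorem 3.5]{S07}.) Let $f$ be continuous
on $(0,b)$, $b\le\infty$, and let $\int_0^b|C_\mu(f(t)z)|\,dt<\infty$ for all
$z$. Then $\int_p^qf\,dX^{(\mu)}$ converges in probability as $p\downarrow0$,
$q\uparrow b$. The limit $\int_0^bf\,dX^{(\mu)}$ is infinitely divisible, with
cumulant function $\int_0^bC_\mu(f(t)z)\,dt$.

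\smallskip
Sections 2 and 3 contain the whole proof of the main theorem. The other two
sections apply the same method to further results of \cite{ALM}: Section 4 to the
composition theorem (Theorem 4.2 there), and Section 5 to the compound Poisson
representations (Theorems 5.1 and 5.2 there). No result of \cite{ALM} is used.

\section{Two properties of the mapping $\mE$}

Regard $U(t)=(\log t^{-1})^{1/\al}$ as a random variable on $(0,1)$ with Lebesgue
measure. Then
\[
U>0,\qquad \Pb(U>r)=e^{-r^\al},\qquad \Ex U^2<\infty.
\]
For any Borel measure $\nu$ on $\rd\setminus\{0\}$ or on $(0,\infty)$, not even
assumed $\sigma$-finite, put
\[
T\nu(B)=\int\Pb(Ux\in B)\,\nu(dx).
\]

\begin{lem}\label{levy}
$T\nu$ is a L\'evy measure if and only if $\nu$ is.
\end{lem}

\begin{proof}
Take expectations in
\begin{equation}\label{sandwich}
1_{\{U\ge1\}}\,w(x)\le w(Ux)\le(1+U^2)\,w(x)
\end{equation}
and integrate with respect to $\nu$. This gives
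\[
e^{-1}\int w\,d\nu\le\int w\,d(T\nu)\le(1+\Ex U^2)\int w\,d\nu.\qedhere
\]
\end{proof}

\begin{prop}\label{range}
The mapping $\mE$ is defined on all of $I(\rd)$. A law in $I(\rd)$ lies in its
range if and only if its L\'evy measure equals $T\nu$ for some Borel measure
$\nu$.
\end{prop}

\begin{proof}
Let $\mu$ have triplet $(A,\nu,\gamma)$. Since $C_\mu(z)=O(1+|z|^2)$, (S) shows
that $\mE(\mu)$ exists and has cumulant function $\Ex\,C_\mu(Uz)$. The difference
$k(uz,x)-k(z,ux)$ is purely imaginary and linear in $z$, so
\[
C_\mu(Uz)=-\tfrac12U^2\langle z,Az\rangle+i\langle U\gamma+c(U),z\rangle
+\int k(z,Ux)\,\nu(dx),
\]
where the function $c$ depends on $\nu$ alone. The left side is integrable, and
by \eqref{sandwich} so is every term on the right that does not contain $c(U)$.
Hence $c(U)$ is integrable too, and $\mE(\mu)$ has triplet
\[
\bigl((\Ex U^2)A,\ T\nu,\ (\Ex U)\gamma+\Ex\,c(U)\bigr).
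\]
For a fixed L\'evy measure $\nu$, the first and third entries take all admissible
values as $A$ and $\gamma$ vary. Finally, if $T\nu$ is a L\'evy measure, then so
is $\nu$, by Lemma~\ref{levy}.
\end{proof}

\section{The class $E_\al(\rd)$ as the range of $\mE$}

\begin{thm}\label{main}
For every $\al>0$ and $d\ge1$, \ $E_\al(\rd)=\mE(I(\rd))$.
\end{thm}

\begin{proof}
For $x>0$ the density of $Ux$ is $\al r^{\al-1}x^{-\al}e^{-r^\al x^{-\al}}$. So
for every measure $m$ on $(0,\infty)$,
\begin{equation}\label{ray}
Tm(dr)=r^{\al-1}G_m(r^\al)\,dr,\qquad
G_m(s)=\int_0^\infty\al x^{-\al}e^{-sx^{-\al}}m(dx).
\end{equation}
Multiplication by $U$ preserves directions. Hence, if $\nu$ is given by
\eqref{polar}, then $T\nu$ is given by \eqref{polar} with $T\nu_\xi$ in place of
$\nu_\xi$. We combine this with Proposition~\ref{range}. Laws with L\'evy measure
$0$ belong to both classes and may be ignored.

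(i) \emph{The inclusion $\supset$.} If $\nu$ is a L\'evy measure with polar
decomposition $(\lambda,\nu_\xi)$, then $T\nu$ has radial densities
$r^{\al-1}G_{\nu_\xi}(r^\al)$, measurable in $\xi$. For fixed $s>0$ the integrand
in \eqref{ray} is $O(w(x))$. So for $\lambda$-a.e.\ $\xi$ the function
$G_{\nu_\xi}$ is a finite Laplace transform, and hence completely monotone.

(ii) \emph{The inclusion $\subset$.} Let the L\'evy measure $\wt\nu$ have
spherical component $\lambda$ and radial densities $r^{\al-1}g_\xi(r^\al)$. After
setting $g_\xi=0$ on a $\lambda$-null set, every $g_\xi$ is completely monotone
and integrable on $(1,\infty)$. By (B), $g_\xi(s)=\int e^{-st}Q_\xi(dt)$, and
integrability rules out an atom at $t=0$. Substitute $t=x^{-\al}$ and divide the
resulting measure by $\al x^{-\al}$. This gives a measure $\nu_\xi$ on
$(0,\infty)$ with $g_\xi=G_{\nu_\xi}$.

The $\nu_\xi$ depend measurably on $\xi$. Indeed, the finite measure
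$\al x^{-\al}e^{-x^{-\al}}\nu_\xi(dx)$ gives the function $e^{-nx^{-\al}}$ the
integral $g_\xi(n+1)$, which is measurable in $\xi$. These functions,
$n=0,1,\dots$, are bounded, closed under products, and generate the Borel sets of
$(0,\infty)$. By the monotone class theorem the integral of every bounded Borel
function is measurable in $\xi$. Monotone convergence extends this to nonnegative
Borel functions, and so to $\nu_\xi(B)$.

Thus \eqref{polar} defines a Borel measure $\nu$, and $T\nu=\wt\nu$ by
\eqref{ray}. Proposition~\ref{range} completes the proof.
\end{proof}

\begin{rem}
The map $T$ is an Upsilon transformation in the sense of Barndorff-Nielsen,
Rosi\'nski and Thorbj{\o}rnsen \cite{BNRT}. Lemma~\ref{levy} is an elementary
case of their results on domains (see their Theorem 3.2 for the ``only if''
part), and we do not claim it as new. The saving comes from applying it in place
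of the conditions on $Q_\xi$. For the measurability step, \cite{ALM} refers to
Sato \cite{S80}.
\end{rem}

\section{Composition with the mapping $\Phi$}

Let $I_{\log}(\rd)$ be the set of $\mu\in I(\rd)$ with a finite logarithmic
moment, or equivalently with $\int\log(1+|x|^2)\,\nu(dx)<\infty$. It is the
domain of $\Phi(\mu)=\law(\int_0^\infty e^{-t}dX^{(\mu)}_t)$; see
\cite[Theorems 17.5, 17.11, 25.3]{S99}. Let $n_\al^*$ be the inverse function of
$x\mapsto\int_x^\infty s^{-1}e^{-s^\al}ds$ on $(0,\infty)$. For
$\mu\in I_{\log}(\rd)$ put
$\mN(\mu)=\law(\int_0^\infty n_\al^*(t)\,dX_t^{(\mu)})$.

\begin{thm}
The mapping $\mN$ is well defined. Both $\Phi\circ\mE$ and $\mE\circ\Phi$ have
domain $I_{\log}(\rd)$, and $\Phi\circ\mE=\mE\circ\Phi=\mN$.
\end{thm}

\begin{proof}
By Bernoulli's inequality, \eqref{sandwich} also holds with $\log(1+|x|^2)$ in
place of $w$. So $\mE(\mu)\in I_{\log}(\rd)$ if and only if
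$\mu\in I_{\log}(\rd)$, which identifies the domains. Fix such a $\mu$ and a
point $z$. For $0<s\le1$ and some constant $K$,
\[
|C_\mu(sz)|\le Ks+\int_{|x|>1}(2\wedge s|z||x|)\,\nu(dx).
\]
Since $\int_0^1(2\wedge sa)s^{-1}ds\le2+2\log^+a$, we get
$\int_0^1|C_\mu(sz)|s^{-1}ds<\infty$. Now consider
\begin{align*}
\Ex\int_0^\infty C_\mu(e^{-t}Uz)\,dt&=\Ex\int_0^UC_\mu(sz)\frac{ds}{s}\\
&=\int_0^\infty C_\mu(sz)e^{-s^\al}\frac{ds}{s}
=\int_0^\infty C_\mu(n_\al^*(t)z)\,dt.
\end{align*}
With $|C_\mu|$ in place of $C_\mu$ these equalities hold by Tonelli's theorem,
and the third expression is finite. So they hold as written, and the first
expression may be integrated in either order. By (S), the two orders give the
cumulant functions of $\mE(\Phi(\mu))$ and $\Phi(\mE(\mu))$. Also by (S),
$\mN(\mu)$ exists and has the last expression as its cumulant function.
\end{proof}

\section{Subclasses of $E_\al(\R)$ and integrals with respect to compound Poisson
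processes}

Let $V$ be a real compound Poisson process with L\'evy measure $\nu_V$, and let
$h$ be a real Borel function on $(0,\infty)$. We write $h\in\Dom(V)$ if
$\int_p^qh\,dV$ converges in probability as $p\downarrow0$, $q\uparrow\infty$. We
write $h\in\Dom_{\rm es}(V)$ if it converges after subtraction of suitable
constants $\tau_{p,q}$, and then $\Phi_{h,\rm es}(V)$ is the set of laws of all
such limits. The decreasing (in the wide sense), left-continuous members of
$\Dom(V)$ that vanish at infinity form $\Dom^\downarrow(V)$. For Borel sets
$B\subset\R\setminus\{0\}$ put
\[
\nu_{V,h}(B)=\int_0^\infty\! dt\int1_B(h(t)x)\,\nu_V(dx),\qquad
\gamma_{p,q}=\int_p^q\!dt\int\frac{h(t)x}{1+h(t)^2x^2}\,\nu_V(dx).
\]
As in \cite{ALM}, we use Sato's general criteria
\cite[Theorems 2.10, 3.5, 3.6, 3.10, 3.11]{S07}. For compound Poisson processes
they read as follows.

\smallskip\noindent
(S$'$) We have $h\in\Dom_{\rm es}(V)$ if and only if $\nu_{V,h}$ is a L\'evy
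measure, and then $\Phi_{h,\rm es}(V)$ consists of the laws with triplets
$(0,\nu_{V,h},\gamma)$, $\gamma\in\R$. We have $h\in\Dom(V)$ if and only if, in
addition, $\gamma_{p,q}$ converges, and then $\int_0^\infty h\,dV$ has triplet
$(0,\nu_{V,h},\lim\gamma_{p,q})$.

\smallskip
For a law with triplet $(A,\wt\nu,\gamma)$ set
\[
J_\pm=\int_{\pm y>0}\frac{|y|}{1+y^2}\,\wt\nu(dy).
\]
Its L\'evy process has bounded variation if and only if $A=0$ and
$J_++J_-<\infty$, and the drift is then $\gamma-J_++J_-$. The law is carried by
$[0,\infty)$ if and only if, moreover, $J_-=0$ and the drift is nonnegative
\cite[Theorems 21.9, 24.11]{S99}.

We consider the following subclasses of $E_\al(\R)$: $E_\al^0$ (no Gaussian
part), $E_\al^{0,\rm sym}$ (no Gaussian part and symmetric), $E_\al^{BV}$
(bounded variation) and $E_\al^+$ (carried by $[0,\infty)$). The members of the
last two with zero drift form $E_\al^{BV,0}$ and $E_\al^{+,0}$. Let $Y$ and $Z$
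be compound Poisson processes with
\[
\nu_Y(dx)=|x|^{\al-1}e^{-|x|^\al}dx,\qquad
\nu_Z(dx)=x^{\al-1}e^{-x^\al}1_{\{x>0\}}dx.
\]

\begin{thm}\label{sym}
$E_\al^{0,\rm sym}=\{\law(\int_0^\infty h\,dY):h\in\Dom(Y)\}$, and $\Dom(Y)$ may
be replaced by $\Dom^\downarrow(Y)$.
\end{thm}

\begin{thm}\label{cp}
{\rm(i)} $E_\al^0=\bigcup_{h\in\Dom_{\rm es}(Z)}\Phi_{h,\rm es}(Z)$.

{\rm(ii)} With $h$ ranging over $\Dom(Z)$,
\begin{align*}
E_\al^{BV,0}&=\bigl\{\law(\textstyle\int_0^\infty h\,dZ):
\int(1\wedge|y|)\,\nu_{Z,h}(dy)<\infty\bigr\},\\
E_\al^{+,0}&=\bigl\{\law(\textstyle\int_0^\infty h\,dZ):h\ge0\bigr\},\\
E_\al^{+}&=\bigl\{\law(\textstyle\int_0^\infty h\,dZ+b):h\ge0,\ b\ge0\bigr\}.
\end{align*}

{\rm(iii)} The class
$R_\al=\{\law(\int_0^\infty h\,dZ+b):h\in\Dom(Z),\ b\in\R\}$ consists of those
laws in $E_\al^0$ for which $J_+$ and $J_-$ are both finite or both infinite. In
particular,
\[
E_\al^{BV}\cup E_\al^{0,\rm sym}\subsetneqq R_\al\subsetneqq E_\al^0.
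\]
\end{thm}

Both theorems are Theorem~\ref{main} with the roles exchanged. There, $U$ was the
integrand and the jumps were arbitrary. Here $\nu_Z=\al^{-1}\law(U)$, so $U$ is
the jump and the integrand is arbitrary. Let $m_h$ be the image of $\al^{-1}dt$
under $h$, restricted to $\R\setminus\{0\}$. Directly from the definitions,
\begin{equation}\label{swap}
\nu_{Z,h}=Tm_h,\qquad\nu_{Y,h}=T(m_h+m_{-h}).
\end{equation}
By Sections 2 and 3, a law in $I(\R)$ belongs to $E_\al(\R)$ if and only if its
L\'evy measure is $Tm$ for some $m$, which is then a L\'evy measure. So (S$'$)
and \eqref{swap} show that all the integrals above, essential or not, have laws
in $E_\al^0$.

Conversely, every L\'evy measure $m$ on $\R$ is of the form $m_h$. To see this,
put
\[
f_\pm(t)=\sup\{x>0:\al\,m(\pm[x,\infty))\ge t\},\qquad\sup\emptyset=0.
\]
For $x>0$ we have $f_\pm(t)\ge x$ if and only if $t\le\al\,m(\pm[x,\infty))$.
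Hence $f_\pm$ are finite, decreasing and left-continuous, they vanish at
infinity, and $m_{f_+}$ and $m_{-f_-}$ are the restrictions of $m$ to the two
half-lines. Choose any two sequences $0=t_0^\pm<t_1^\pm<\cdots\to\infty$. Cut
$f_+$ at the points $t_n^+$ and $-f_-$ at the points $t_n^-$, and lay the pieces
end to end alternately, beginning with $f_+$. We call the resulting function $h$
an \emph{interlacing} for $m$. The pieces have only been translated, so $m_h=m$.

\begin{proof}[Proof of Theorem \ref{sym}]
For $V=Y$, the measure $\nu_{Y,h}$ is symmetric and $\gamma_{p,q}=0$. So the
integrals have laws in $E_\al^{0,\rm sym}$. Conversely, a law in this class has
triplet $(0,Tm,0)$ with $Tm$ symmetric. By \eqref{swap}, the symmetric measure
$\nu_{Y,f_+}$ agrees with $Tm$ on $(0,\infty)$, and hence everywhere. By (S$'$),
$f_+$ lies in $\Dom^\downarrow(Y)$ and represents the law.
\end{proof}

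\begin{proof}[Proof of Theorem \ref{cp}]
(i) If a law in $E_\al^0$ has L\'evy measure $Tm$, take any interlacing for $m$
and apply \eqref{swap} and (S$'$).

(ii) The function $\varphi(x)=\al^{-1}\Ex[Ux/(1+U^2x^2)]$ is bounded, odd, and
positive for $x>0$. If $\wt\nu=Tm_h$ is a L\'evy measure and $h^\pm=(\pm h)\vee0$,
then
\begin{equation}\label{gam}
\gamma_{p,q}=\int_p^q\varphi(h^+(t))\,dt-\int_p^q\varphi(h^-(t))\,dt,\qquad
\int_0^\infty\varphi(h^\pm(t))\,dt=J_\pm.
\end{equation}
The condition $\int(1\wedge|y|)\,\wt\nu(dy)<\infty$ is equivalent to
$J_++J_-<\infty$. Under it, $\gamma_{p,q}\to J_+-J_-$, so $h\in\Dom(Z)$ and the
law of the integral lies in $E_\al^{BV,0}$. Taking an interlacing for $h$, we
obtain every law of this class.

If $0\le h\in\Dom(Z)$, then $J_-=0$ and $J_+=\lim\gamma_{p,q}<\infty$, so the law
lies in $E_\al^{+,0}$. Conversely, for a law in $E_\al^{+,0}$ the measure $m$ is
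carried by $(0,\infty)$, and $h=f_+$ represents it. Adding a drift $b\ge0$ gives
the third equality.

(iii) Take a law in $E_\al^0$ with L\'evy measure $Tm$. If exactly one of $J_\pm$
is infinite, then by \eqref{gam} $\gamma_{p,q}$ diverges for every $h$ with
$\nu_{Z,h}=Tm$, so the law is not in $R_\al$. If both are finite, it is in
$R_\al$ by (ii).

If both are infinite, we argue as in Riemann's rearrangement theorem. Since
$\int_0^\infty\varphi(f_\pm(t))\,dt=\infty$, we can choose the $t_n^\pm$ so that
\[
\int_{t_{n-1}^\pm}^{t_n^\pm}\varphi(f_\pm(t))\,dt=\frac1n.
\]
They tend to infinity because $\varphi$ is bounded and $\sum1/n=\infty$. For the
corresponding interlacing $h$, the integral $\int_0^q\varphi(h(t))\,dt$ rises from
$0$ to $1/n$ and returns to $0$ as $q$ crosses the $n$th pair of pieces. So
$\gamma_{p,q}\to0$ and $h\in\Dom(Z)$. With $b=\gamma$ we obtain the given law.

Symmetric laws have $J_+=J_-$, so the displayed inclusions follow. For strictness
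consider the laws without Gaussian part that have L\'evy density $c_\pm y^{-2}$
on $\pm y>0$. They lie in $E_\al^0$, with $g_{\pm1}(s)=c_\pm s^{-1-1/\al}$, and
$J_\pm=\infty$ exactly when $c_\pm>0$. The choice $(c_+,c_-)=(2,1)$ shows that
the first inclusion is strict, and $(1,0)$ shows that the second is.
\end{proof}

\begin{rem}
The image measure $m_h$ is, up to a constant, Sato's $\tau$-measure \cite{S07}.
Quantile integrands like $f_+$ appear for the gamma process in James, Roynette
and Yor \cite[Proposition 1.1]{JRY}. Both quantile integrands and the alternation
of pieces are used in \cite{ALM}. What changes here is that \eqref{swap} reduces
the integrability questions to Lemma~\ref{levy}. The exact description of $R_\al$
goes beyond \cite[Theorem 5.2]{ALM}, which gives the two strict inclusions.
\end{rem}

\end{document}
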